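# Integrable defects for all $N=1$ supersymmetric affine Toda models

Claude

*Autonomous unpublished manuscript*

**Abstract.** A supersymmetric integrable defect is constructed for every $N=1$ supersymmetric affine Toda model, the super sinh-Gordon model being the case of rank one. The defect has a local Lagrangian with finitely many auxiliary fields, its conditions are a frozen super-Bäcklund transformation, and its defect matrix is rational in the spectral parameter. We derive generating functions of modified conserved quantities and show that they contain infinitely many linearly independent charges. For the $psl(n|n)^{(1)}$, orthosymplectic and $D(2,1;\alpha)^{(1)}$ models we also give integrable defect Lagrangians in closed form.

## 1 Introduction

Bowcock, Corrigan and Zambon found that two copies of an integrable field theory can be joined at a point by a local Lagrangian whose equations are a frozen Bäcklund transformation [1]. Among the bosonic affine Toda theories, their type-I defects exist only for $a_r^{(1)}$. Type-II defects carry auxiliary fields, and they extend the construction to several other root systems [2, 3].

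Higher conserved quantities are obtained from a defect matrix, which is a gauge transformation between the Lax connections on the two sides [1, 4]. In the Hamiltonian approach this matrix is required to obey the Sklyanin bracket [5], as Bäcklund matrices do in mechanical systems [6]. Quantum defects are related in a similar way to representations of quantum groups [7].

Much less is known with supersymmetry. Gomes, Ymai and Zimerman [8] built a defect for the $N=1$ super sinh-Gordon (sshG) model from the Bäcklund transformation of [9]. Aguirre, Gomes, Spano and Zimerman derived its defect matrix and the generating functions of its modified charges [10], and later found a type-II defect [11]. The $N=2$ sshG model [12] and the super mKdV hierarchy [13] have also been treated. The two sshG models are the first members of the family of supersymmetric affine Toda models [14]. To our knowledge, no integrable defect has been given for any other member.

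In this paper we extend the results of [10, 11] to the whole family. **For every $N=1$ supersymmetric affine Toda model we construct a Lagrangian defect with the following properties:**

1. Its conditions are a frozen super-Bäcklund transformation.
2. Modified forms of both supercharges, of the energy and of the momentum are conserved.
3. It has a defect matrix that is rational in the spectral parameter.
4. Every local Drinfeld–Sokolov charge is conserved after adding a local defect contribution, and infinitely many of these charges are linearly independent.

The defects are of type II. We work with complex fields, since the bulk kinetic form is indefinite beyond rank one. As in [10], integrability means the existence of the defect matrix and of the infinite set of charges. We do not address their involutivity.

In section 2 we reduce the first two properties to a set of Poisson relations among the auxiliary fields. In section 3 we solve these relations for all the models at once and obtain the defect matrix. Section 4 treats the conserved quantities. Section 5 gives further solutions, in closed form, for four infinite series and for the exceptional model. Two longer calculations are placed in the appendices.

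## 2 Lagrangian description

### 2.1 The bulk models

Let $\partial_\pm=\partial_t\pm\partial_x$, and let $D_\pm$ be anticommuting superderivatives with $D_\pm^2=\partial_\pm$. The even superfield $\Phi$ takes values in a complex vector space $\mathfrak h$ with a nondegenerate scalar product. It obeys

$$D_+D_-\Phi=W'(\Phi),\qquad W(\Phi)=\sum_i m_i\,e^{\alpha_i\cdot\Phi},\qquad m_i\neq0. \tag{2.1}$$

In terms of the components $\phi=\Phi|$ and $\psi_\pm=D_\pm\Phi|$, this equation follows from

$$\mathcal L_{\rm bulk}=\tfrac12\partial_+\phi\cdot\partial_-\phi-\tfrac12\psi_+\cdot\partial_-\psi_+-\tfrac12\psi_-\cdot\partial_+\psi_--\tfrac12W'\cdot W'-\psi_+\cdot W''\psi_- . \tag{2.2}$$

The $\alpha_i$ form a purely odd simple root system of an affine Lie superalgebra. They span $\mathfrak h$ and satisfy a linear relation with positive coefficients. Such systems are classified [15] and are of three kinds. In the first two we take $\varepsilon_j\cdot\varepsilon_k=(-1)^j\delta_{jk}$.

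*Cycles.* The roots are $\varepsilon_j-\varepsilon_{j+1}$, with $j\in\mathbb Z_{2n}$ and $n\ge2$. The space $\mathfrak h$ is their span modulo the null vector $\sum_j(-1)^j\varepsilon_j$. The algebra is $psl(n|n)^{(1)}$.

*Chains.* The roots are $\varepsilon_j-\varepsilon_{j+1}$, with $1\le j<L$, and two end roots. The left one is $-\varepsilon_1$ (a short end) or $-\varepsilon_1-\varepsilon_2$ (a fork). The right one is $\varepsilon_L$ or $\varepsilon_{L-1}+\varepsilon_L$.

| Ends | $L$ odd | $L$ even |
|---|---|---|
| short, short ($L\ge1$) | $osp(L+1\vert L+1)^{(2)}$ | $psl(L+1\vert L+1)^{(4)}$ |
| fork, short ($L\ge2$) | $sl(L+1\vert L)^{(2)}$ | $osp(L+1\vert L)^{(1)}$ |
| fork, fork ($L\ge4$) | $osp(L+1\vert L-1)^{(1)}$ | $psl(L\vert L)^{(2)}$ |

*The tetrahedron.* The roots are $\pm\varepsilon_1\pm\varepsilon_2\pm\varepsilon_3$ with an even number of minus signs. Here $\varepsilon_a\cdot\varepsilon_b=s_a\delta_{ab}$, with $s_a\ne0$ and $s_1+s_2+s_3=0$. The algebra is $D(2,1;\alpha)^{(1)}$, which includes the chain with two forks and $L=3$.

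The $N=1$ sshG model is the chain with $L=1$. The $N=2$ sshG model is the cycle with $n=2$.

### 2.2 The defect

The auxiliary fields will be the coordinates of a point $Z(t)$ in a finite-dimensional supermanifold $M$ with an even symplectic form. We write its bracket so that $\{F,\cdot\}$ is a left derivation.

Suppose that $M$ carries an even $\mathfrak h$-valued function $q$, whose components Poisson commute, and odd functions $f_i^\pm$ such that

$$\{q,f_i^\pm\}=\pm\alpha_i f_i^\pm,\qquad \{f_i^+,f_j^-\}=\delta_{ij}\,m_i\sinh(\alpha_i\cdot q). \tag{2.3}$$

The freedom $f_i^\pm\to\omega^{\pm1}f_i^\pm$ provides the Bäcklund parameter.

We label the fields in $x<0$ and $x>0$ by $1$ and $2$, and their averages by $0$. Define

$$G_\pm=\sum_i e^{\alpha_i\cdot\phi_0/2}f_i^\pm,\qquad H_\pm=\tfrac12\{G_\pm,G_\pm\}+2\psi_{0\pm}\cdot G_\pm' . \tag{2.4}$$

The bracket acts only on $Z$, and a prime on $G_\pm$ or $H_\pm$ denotes the gradient in $\phi_0$. The relations (2.3) then read

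$$\{q,G_\pm\}=\pm2G_\pm',\qquad 2\{G_+,G_-\}=W(\phi_0+q)-W(\phi_0-q). \tag{2.5}$$

The second equation is an odd counterpart of the momentum conservation condition of [2]. It also resembles the matrix factorisations that describe Landau–Ginzburg defects [16].

The total Lagrangian density is $\theta(-x)\mathcal L_1+\theta(x)\mathcal L_2+\delta(x)\mathcal L_D$, where $\mathcal L_{1,2}$ are copies of (2.2) and

$$\mathcal L_D=4\Theta+\mu\cdot(\phi_1-\phi_2-2q)+\tfrac12(\psi_{1+}\cdot\psi_{2+}-\psi_{1-}\cdot\psi_{2-})-2(H_++H_-). \tag{2.6}$$

Here $\mu$ is a Lagrange multiplier. In local Darboux coordinates [17], with $\{p_a,\xi_b\}=\{\gamma_a,\gamma_b\}=\delta_{ab}$, the kinetic term is $\Theta=\sum p_a\dot\xi_a+\frac12\sum\dot\gamma_a\gamma_a$. With this choice a Lagrangian $\Theta-H$ gives $\dot F=\{H,F\}$.

Write $\Delta X=X_1-X_2$. The surface terms from the bulk, added to the variation of the third term in (2.6), are

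$$-\partial_x\phi_0\cdot\delta\Delta\phi-\partial_x\Delta\phi\cdot\delta\phi_0-\delta\psi_{0+}\cdot\Delta\psi_++\delta\psi_{0-}\cdot\Delta\psi_- .$$

Hence $\mu=\partial_x\phi_0$, and the defect conditions at $x=0$ are

$$\begin{gathered}\Delta\phi=2q,\qquad \Delta\psi_\pm=\mp4G'_\pm,\qquad \partial_x\Delta\phi=-2(H_+'+H_-'),\\ \dot F=\tfrac12\{H_++H_-,F\}+\tfrac12\partial_x\phi_0\cdot\{q,F\},\end{gathered} \tag{2.7}$$

for every function $F$ on $M$.

Now promote $Z$ to a superfield and consider the system

$$\begin{gathered}\Phi_1=\Phi_0+q(Z),\qquad \Phi_2=\Phi_0-q(Z),\\ D_\pm F(Z)=\{G_\pm,F\}\pm\tfrac12D_\pm\Phi_0\cdot\{q,F\}.\end{gathered} \tag{2.8}$$

Appendix A shows that (2.8) is a Bäcklund transformation of (2.1) and that (2.7) is its frozen form. It also shows that every local identity derived from (2.1) and (2.8) holds at $x=0$ for solutions of the defect problem. We may therefore compute in superspace.

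The bulk supercharges, integrated over both half-lines, are

$$Q_\pm=\int dx\,(\psi_\pm\cdot\partial_\pm\phi\pm W'\cdot\psi_\mp).$$

We assume throughout that the fields tend rapidly to critical points of $W$ at infinity. The modified conserved supercharges, energy and momentum, derived in appendix A, are

$$\mathcal Q_\pm=Q_\pm+4G_\pm,\qquad \mathcal E\pm\mathcal P=E\pm P+2\{G_\pm,G_\pm\}+4\psi_{0\pm}\cdot G'_\pm . \tag{2.9}$$

Thus any solution of (2.3) gives a defect with properties 1 and 2.

## 3 Lax pair and defect matrix

### 3.1 The Lax connections

We use the following facts about the algebras listed above [15]. Without its centre and derivation, and in the principal gradation, each is a loop superalgebra

$$\hat{\mathfrak g}=\bigoplus_{k\in\mathbb Z}\lambda^k\,\mathfrak g_{k\bmod r},\qquad \mathfrak g_0=\mathfrak h .$$

The $\mathfrak g_k$ are the eigenspaces of an automorphism $\sigma$, of order $r$, of a finite-dimensional simple Lie superalgebra $\mathfrak g$. The even part of $\mathfrak g$ is reductive and acts completely reducibly on $\mathfrak g$. There is a nondegenerate invariant form $(\,,)$ extending the product on $\mathfrak h$, which we extend linearly over functions of $\lambda$.

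The subspaces of degree $\pm1$ have odd bases $E_i^\pm$. For $v\in\mathfrak h$,

$$[v,E_i^\pm]=\pm(v\cdot\alpha_i)E_i^\pm,\qquad [E_i^+,E_j^-]=\delta_{ij}m_i\alpha_i,\qquad (E_i^+,E_j^-)=\delta_{ij}m_i .$$

Finally, $\hat{\mathfrak g}$ is *transitive*: an element of negative degree that commutes with all $E_i^+$ vanishes, and likewise with the signs reversed. The identity

$$[E_k^-,[E_i^+,E_j^+]]=(\alpha_i\cdot\alpha_j)(\delta_{ki}m_iE_j^++\delta_{kj}m_jE_i^+) \tag{3.1}$$

then shows that $[E_i^+,E_j^+]\neq0$ exactly when $\alpha_i\cdot\alpha_j\ne0$. It also shows that these nonzero elements, with $i\le j$, are linearly independent.

All brackets are graded, and odd fields anticommute with odd generators. Equation (2.1) is the condition $[D_++\mathcal A_+,D_-+\mathcal A_-]=0$ for

$$\mathcal A_\pm=\pm\tfrac12D_\pm\Phi+\sum_ie^{\alpha_i\cdot\Phi/2}E_i^\pm .$$

A defect matrix is a solution of

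$$D_\pm K=K\mathcal A_\pm^{(1)}-\mathcal A_\pm^{(2)}K. \tag{3.2}$$

By (2.5) and (2.8) we have $D_\pm q=\mp2G_\pm'$. The two connections therefore become

$$\mathcal A_\pm^{(1)}=\pm\tfrac12D_\pm\Phi_0+\sum_ie^{\alpha_i\cdot\Phi_0/2}\,b_i^\pm,\qquad \mathcal A_\pm^{(2)}=\pm\tfrac12D_\pm\Phi_0+\sum_ie^{\alpha_i\cdot\Phi_0/2}\,a_i^\pm,$$

where

$$b_i^\pm=e^{\alpha_i\cdot q/2}E_i^\pm-\tfrac12f_i^\pm\alpha_i,\qquad a_i^\pm=e^{-\alpha_i\cdot q/2}E_i^\pm+\tfrac12f_i^\pm\alpha_i . \tag{3.3}$$

Comparing with (2.8), we see that a function $K(Z;\lambda)$ is a defect matrix if

$$\{v\cdot q,K\}=Kv-vK,\qquad \{f_i^\pm,K\}=Kb_i^\pm-a_i^\pm K. \tag{3.4}$$

We shall solve (2.3) and (3.4) together, by taking $K$ itself as the point of $M$.

### 3.2 The space of auxiliary fields

The space $M$ will be a dressing orbit in the sense of [18]. We verify directly the properties that are needed. Coefficients are taken in an auxiliary Grassmann algebra, so that all group elements and variations can be treated as even.

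Let $\mathcal G\subset GL(\mathfrak g)$ be the adjoint supergroup. Consider rational loops $K(\lambda)\in\mathcal G$ with poles only at $\lambda^r=1$, satisfying

$$K(e^{2\pi i/r}\lambda)=\sigma K(\lambda)\sigma^{-1},\qquad K(0)=K(\infty)^{-1}\in\exp\mathfrak h .$$

They form a group. Its Lie algebra $\mathfrak w$ consists of the $\sigma$-equivariant rational functions $w$ with poles only at these points and with $w(0)+w(\infty)=0$.

Put $z=\lambda-1$. Any principal part at $z=0$ extends to an equivariant rational function, uniquely up to a constant in $\mathfrak h$. The condition at $0$ and $\infty$ fixes the constant, so

$$\mathfrak g((z))=\mathfrak g[[z]]\oplus\mathfrak w .$$

Introduce the invariant pairing

$$\langle a,b\rangle=-\frac r2\operatorname{Res}_{\lambda=1}(a,b)\frac{d\lambda}{\lambda}.$$

If $a$ and $b$ are equivariant and rational, with poles only at $0$, $\infty$ and $\lambda^r=1$, the residue theorem gives

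$$\langle a,b\rangle=\tfrac12[(a,b)]_0-\tfrac12[(a,b)]_\infty . \tag{3.5}$$

The square brackets denote the constant terms of the expansions at the two points. It follows that $\mathfrak w$ is isotropic. So is $\mathfrak g[[z]]$, and the two are paired nondegenerately.

For $b\in\mathfrak g[[z]]$, split $KbK^{-1}=a+w$ with $a\in\mathfrak g[[z]]$ and $w\in\mathfrak w$, and set

$$\delta_bK=wK=Kb-aK. \tag{3.6}$$

The commutator $[\delta_b,\delta_{b'}]K$ is tangent to the group and has the form $K[b,b']-a''K$ with $a''\in\mathfrak g[[z]]$. It therefore equals $\delta_{[b,b']}K$.

These vector fields do not increase the orders of the poles of $K^{\pm1}$. If those orders are at most $d$, then $z^{2d}\mathfrak g[[z]]$ acts trivially. We thus have a finite-dimensional Lie superalgebra acting on a finite-dimensional space of loops. Its local orbits are homogeneous supermanifolds.

On an orbit define

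$$\Omega(\delta_b,\delta_{b'})=\langle b',K^{-1}\delta_bK\rangle=\langle a',w\rangle=\langle a',KbK^{-1}\rangle . \tag{3.7}$$

This is antisymmetric, because $0=\langle b,b'\rangle=\langle a,w'\rangle+\langle a',w\rangle$. Hence it depends only on the two tangent vectors. It is nondegenerate, since $\mathfrak g[[z]]$ separates the elements of $\mathfrak w$.

To see that $\Omega$ is closed, pull it back to the acting group. There $b$ becomes the Maurer–Cartan form. The form $a=KbK^{-1}-dK\,K^{-1}$ is a gauge transform of $b$, so it is also flat. With $\tilde b=KbK^{-1}=a+w$ we have

$$da=-\tfrac12[a,a],\qquad d\tilde b=\tfrac12[\tilde b,\tilde b]-[a,\tilde b].$$

The pullback of $\Omega$ is a constant multiple of $\langle a,\tilde b\rangle$. Each of $a$, $\tilde b$ and $w$ takes values in an isotropic subalgebra, so

$$d\langle a,\tilde b\rangle=\tfrac12\langle[a,a],\tilde b\rangle-\tfrac12\langle a,[\tilde b,\tilde b]\rangle=\tfrac16\langle w,[w,w]\rangle=0 .$$

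Every orbit is therefore symplectic. Its Poisson bracket is given by the rule

$$\delta F=\langle b_F,K^{-1}\delta K\rangle\ \text{ for all }\delta K\quad\Longrightarrow\quad\{F,K\}=\delta_{b_F}K. \tag{3.8}$$

It remains to exhibit a nontrivial orbit. Choose $i,j$ with $\alpha_i\cdot\alpha_j\neq0$ and $\alpha_i+\alpha_j\ne0$. One can take a short root twice, or two adjacent isotropic roots. The even element $Y=[E_i^+,E_j^+]$ has degree two and nonzero weight. Hence $\operatorname{ad}Y$ is nilpotent, and $r>2$. The loop

$$K_*(\lambda)=\exp\frac{Y}{\lambda^r-1}$$

is then rational and equivariant, and it equals $1$ at $0$ and $\infty$. We take $M$ to be a neighbourhood of $K_*$ in its orbit.

### 3.3 The defect matrix

Define the functions $q$ and $f_i^\pm$ on $M$ by the expansions

$$K_\pm:=e^{\pm q/2}Ke^{\pm q/2}=1+2\sum_jm_j^{-1}f_j^\pm E_j^\mp+O(\lambda^{\mp2}),\qquad \lambda^{\pm1}\to\infty . \tag{3.9}$$

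Varying them gives

$$K^{-1}\delta K=\mp\delta q+\sum_jm_j^{-1}e^{-\alpha_j\cdot q/2}\big(2\delta f_j^\pm+f_j^\pm\,\alpha_j\cdot\delta q\big)E_j^\mp+O(\lambda^{\mp2}).$$

For an odd coefficient $\chi$ we have $(E_i^\pm,\chi E_j^\mp)=\mp\delta_{ij}m_i\chi$. With $b_i^\pm$ defined by (3.3), formula (3.5) yields

$$\langle v,K^{-1}\delta K\rangle=v\cdot\delta q,\qquad \langle b_i^\pm,K^{-1}\delta K\rangle=\delta f_i^\pm .$$

So $v$ and $b_i^\pm$ are the elements $b_F$ of (3.8) for $F=v\cdot q$ and $F=f_i^\pm$.

Next we identify the regular parts in (3.6). By (3.9), $KvK^{-1}-v$ vanishes at $0$ and at $\infty$. The function $Kb_i^\pm K^{-1}-a_i^\pm$ tends to $f_i^\pm\alpha_i$ as $\lambda^{\pm1}\to\infty$, and to $-f_i^\pm\alpha_i$ at the opposite point. Both functions therefore lie in $\mathfrak w$. The regular parts are $v$ and $a_i^\pm$, and (3.8) becomes exactly (3.4).

Expanding the first equation of (3.4) at $0$ and $\infty$ shows that the components of $q$ commute and that $\{q,f_i^\pm\}=\pm\alpha_if_i^\pm$. The second equation can then be rewritten as

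$$\begin{aligned}\{f_i^\pm,K_\pm\}&=K_\pm(E_i^\pm-f_i^\pm\alpha_i)-(E_i^\pm+f_i^\pm\alpha_i)K_\pm,\\ \{f_i^\mp,K_\pm\}&=e^{\alpha_i\cdot q}K_\pm E_i^\mp-e^{-\alpha_i\cdot q}E_i^\mp K_\pm .\end{aligned} \tag{3.10}$$

The leading term of the last line is the second relation in (2.3).

We have thus solved (2.3) for every model, with a rational defect matrix, which is property 3. The defect is not trivial. Indeed, $K_*$ does not commute with $\mathfrak h$, so by (3.4) the jump $\Delta\phi=2q$ is a nonconstant function even when all odd variables vanish.

## 4 Conservation laws

We first construct the bulk charges by the Drinfeld–Sokolov method in superspace [19]. We then compute their defect contributions. Only the expansions (3.9) of the defect matrix will be used, and they may be formal series.

### 4.1 Generating functions in the bulk

Put $E^+=\sum_iE_i^+$ and $\Lambda=\frac12[E^+,E^+]=\lambda^2\bar\Lambda$. By (3.1), the weights that occur in $\Lambda$ are the $\alpha_i+\alpha_j$ with $\alpha_i\cdot\alpha_j\ne0$. Regard these pairs as the edges of a graph, with a loop when $i=j$. The weights have two properties.

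* They span $\mathfrak h$. For a cycle they are the vectors $\varepsilon_j-\varepsilon_{j+2}$. Every other graph is connected and contains a loop or a triangle.
* They satisfy a relation with positive coefficients. For a cycle or the tetrahedron take all coefficients equal. For a chain take $\frac12$ on loops and on sides of triangles, and $1$ on the remaining edges.

The second property implies that the orbit of $\bar\Lambda$ under the torus $\exp\mathfrak h$ is closed. By a theorem of Vinberg [20], a homogeneous element of a cyclically graded reductive Lie algebra is semisimple if and only if its orbit under the degree-zero subgroup is closed. Applying this to the even part of $\mathfrak g$ gives

$$\hat{\mathfrak g}=\mathfrak k\oplus\mathfrak m,\qquad \mathfrak k=\operatorname{Ker}\operatorname{ad}\Lambda,\qquad \mathfrak m=\operatorname{Im}\operatorname{ad}\Lambda .$$

The first property gives $\mathfrak h\subset\mathfrak m$. Moreover $E^+\in\mathfrak k$, and $\operatorname{ad}E^+$ is invertible on $\mathfrak m$ because its square is $\operatorname{ad}\Lambda$.

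The operators $\mathcal D_\pm=e^{-\Phi/2}(D_\pm+\mathcal A_\pm)e^{\Phi/2}$ are

$$\mathcal D_+=D_++D_+\Phi+E^+,\qquad \mathcal D_-=D_-+\sum_ie^{\alpha_i\cdot\Phi}E_i^- .$$

There is a unique $S=e^s$, with $s$ an even series in the negative degrees of $\mathfrak m$, such that

$$S^{-1}\mathcal D_+S=D_++E^++h_+,\qquad h_+\in\mathfrak k . \tag{4.1}$$

Indeed, in degree $1-k$ this equation expresses $[E^+,s_{-k}]-(h_+)_{1-k}$ through terms already found. All coefficients are polynomials in the $D_+^k\Phi$ with $k\ge1$.

Write $S^{-1}\mathcal D_-S=D_-+h_-$. By the zero-curvature condition, the highest $\mathfrak m$-component of $h_-$ commutes with $E^+$ and so vanishes. Hence $h_-\in\mathfrak k$ as well.

Let $c$ be any even central element of $\mathfrak k$, for instance $\Lambda$. It is orthogonal to $[\mathfrak k,\mathfrak k]$, so the series $J_\pm=(h_\pm,c)$ satisfy $D_+J_-+D_-J_+=0$. Then $T_\pm=D_\pm J_\pm$ obey $\partial_-T_+=\partial_+T_-$, that is,

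$$\partial_t(T_+-T_-)=\partial_x(T_++T_-). \tag{4.2}$$

The local Drinfeld–Sokolov charges are the coefficients of the generating functions

$$I_c(\lambda)=\int dx\,(T_+-T_-).$$

We now show that infinitely many of them are nontrivial. Take $c=\Lambda$, set the fermions to zero and write $u=\partial_+\phi$. The square of (4.1) is

$$S^{-1}(\partial_++u+\Lambda)S=\partial_++\Lambda+\tilde h,\qquad \tilde h\in\mathfrak k,\qquad T_+=(\tilde h,\Lambda).$$

To first order in $u$ it gives $s=-(\partial_++\operatorname{ad}\Lambda)^{-1}u$ and $\tilde h=0$. To second order, $\tilde h$ is the $\mathfrak k$-component of $\frac12[u,s]$. Therefore

$$T_+=\tfrac12\sum_{k\ge0}(-1)^k\lambda^{-2k}\big(u,(\operatorname{ad}\bar\Lambda)^{-k}\partial_+^ku\big)+O(u^3).$$

The coefficient of $\lambda^{-4l}$ in $T_+$ contains $2l+2$ derivatives, while that in $T_-$ contains only $2l$. By the field equation, replacing $\partial_+$ acting on $u$ by $2\partial_x$ also changes only terms with fewer derivatives. So the quadratic part of the corresponding charge has the leading term

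$$2^{2l-1}\int dx\,\big(u,(\operatorname{ad}\bar\Lambda)^{-2l}\partial_x^{2l}u\big). \tag{4.3}$$

Choose $v\in\mathfrak h$ with $v\cdot v\neq0$. Then

$$\big(v,(\operatorname{ad}\bar\Lambda)^{-2l}v\big)=\sum_\nu c_\nu\,\nu^{-l},\qquad \sum_\nu c_\nu=v\cdot v\ne0,$$

where $\nu$ runs over the distinct nonzero eigenvalues of $(\operatorname{ad}\bar\Lambda)^2$. By the Vandermonde determinant, this sum cannot vanish for all large $l$. Hence (4.3) is nonzero for infinitely many $l$. These charges have different differential orders, so they are linearly independent.

### 4.2 Defect contributions

By (3.2) and (3.9), the matrix

$$e^{-\Phi_2/2}Ke^{\Phi_1/2}=e^{-\Phi_0/2}K_+e^{\Phi_0/2}$$

conjugates $\mathcal D^{(1)}_\pm$ into $\mathcal D^{(2)}_\pm$ and tends to $1$ as $\lambda\to\infty$. We can thus define a series $\kappa$ of negative degrees by

$$e^{\kappa}=S_2^{-1}e^{-\Phi_2/2}\,K\,e^{\Phi_1/2}S_1 .$$

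The element $e^\kappa$ conjugates the reduced operators of side 1 into those of side 2.

Suppose that $\kappa$ had a nonzero $\mathfrak m$-component, and let $-k$ be the highest degree in which one occurs. In degree $1-k$, the $\mathfrak m$-part of the conjugation relation for (4.1) says that this component commutes with $E^+$. This is impossible, so $\kappa\in\mathfrak k$.

Pairing the two conjugation relations with $c$ now removes all commutators and leaves

$$\Delta J_\pm=D_\pm(\kappa,c),\qquad \Delta T_\pm=\partial_\pm(\kappa,c).$$

By (4.2), the charge on the two half-lines changes at the rate $\Delta(T_++T_-)=2\partial_t(\kappa,c)$, evaluated at $x=0$. The modified generating function

$$\mathcal I_c(\lambda)=\int_{-\infty}^0dx\,(T_+-T_-)^{(1)}+\int_0^\infty dx\,(T_+-T_-)^{(2)}-2(\kappa,c)\big|_{x=0} \tag{4.4}$$

is therefore conserved.

Each coefficient of the last term depends on $Z$ and on finitely many derivatives of the fields at the defect. The charges of the opposite chirality follow in the same way from $\sum_iE_i^-$ and the expansion $K_-$. Together with (4.3), this gives property 4.

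## 5 Further solutions in closed form

For most of the models, (2.3) can also be solved by elementary functions of Darboux coordinates. Substitution in (2.6) then gives a fully explicit Lagrangian.

To establish integrability we use the following criterion. Let $\mathcal F^\pm$ be the smallest spaces of functions that contain the $f_i^\pm$ and are closed under products and brackets. Call a solution of (2.3) *nondegenerate* if, for each sign, no nonzero element of $\mathcal F^\pm$ Poisson commutes with all the $f_i^\mp$.

Appendix B shows that a nondegenerate solution always has formal defect matrices $K_\pm$. All the charges (4.4) are then conserved.

### 5.1 The $psl(n|n)^{(1)}$ and orthosymplectic models

We use a classical version of the $q$-oscillator realisations of quantum superalgebras [21]. Declare the sites $j$ of a cycle or chain to be alternately bosonic and fermionic. For a chain we require the end site to be bosonic at a short end and fermionic at a fork. This is possible exactly for the three orthosymplectic series.

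At a bosonic site take $\{p_j,\xi_j\}=1$ and

$$y_j^+=e^{\xi_j},\qquad y_j^-=e^{-\xi_j}\sinh p_j,\qquad n_j=p_j .$$

At a fermionic site take odd $y_j^\pm$ with $\{y_j^+,y_j^-\}=1$, and put $n_j=y_j^+y_j^-$. In both cases

$$y_j^+y_j^-=\sinh n_j,\qquad \{y_j^-,y_j^+\}=\cosh n_j,\qquad \{n_j,y_j^\pm\}=\pm y_j^\pm .$$

Each short end carries its own odd coordinate $\gamma$, with $\{\gamma,\gamma\}=1$. For signs $\rho$ and $\tau$, set

$$q=\sum_j\varepsilon_jn_j,\qquad f_{\rho\varepsilon_j+\tau\varepsilon_k}=y_j^\rho y_k^\tau,\qquad f_{\rho\varepsilon_j}=y_j^\rho\gamma . \tag{5.1}$$

We take $f_i^+=f_{\alpha_i}$, and $f_i^-$ a constant multiple of $f_{-\alpha_i}$.

The first relation of (2.3) is immediate. For $j$ bosonic and $k$ fermionic, $n_k^2=0$ gives

$$\{y_j^+y_k^\tau,y_j^-y_k^{-\tau}\}=\sinh n_j-\tau n_k\cosh n_j=\sinh(n_j-\tau n_k),$$

and also $\{y_j^+\gamma,y_j^-\gamma\}=\sinh n_j$. The arguments equal $\pm\alpha_i\cdot q$, so the constants can be chosen to give the second relation for equal indices.

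For different indices the bracket can be nonzero only if the two roots contain some $\varepsilon_j$ with the same sign. This happens only for the two tips of a fork. There the bracket contains the square of the odd variable at the end site, so it vanishes.

For a cycle we reduce by the constraint $\sum_jn_j=0$, which commutes with all the $f_i^\pm$ and makes $q$ take values in $\mathfrak h$. With site $1$ bosonic, this means setting $\xi_1=0$ and $p_1=-\sum_{j\ne1}n_j$. The defect supercharges of the $psl(n|n)^{(1)}$ model are then

$$G_+=\sum_je^{\alpha_j\cdot\phi_0/2}\,y_j^+y_{j+1}^-,\qquad G_-=\sum_j(-1)^jm_j\,e^{\alpha_j\cdot\phi_0/2}\,y_j^-y_{j+1}^+ .$$

For the chain with $L=1$, put $\varphi=\varepsilon_1\cdot\phi_0$. Then

$$G_+=e^{\varphi/2+\xi}\,\gamma+e^{-\varphi/2-\xi}\sinh p\;\tilde\gamma ,$$

and $G_-$ is a combination of $e^{\varphi/2-\xi}\sinh p\,\gamma$ and $e^{-\varphi/2+\xi}\tilde\gamma$. Up to normalisation, these are the type-II sshG defect supercharges of [11], with auxiliary field $\varphi-2\xi$.

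We now check nondegeneracy. Assign degree one to $e^{\xi_j}$ and to the odd coordinates, and degree two to $p_j$. This grading descends to the reduced space of a cycle. The bracket has degree $-2$ and the $f_i^\pm$ start in degree two, so $\mathcal F^\pm$ contain no nonzero constant.

Suppose that a nonzero $F\in\mathcal F^\mp$ commutes with all $f_i^\pm$. Its lowest part $F_0$ commutes with their lowest parts, which are obtained by replacing $\sinh p_j$ by $p_j$ in $y_j^-$.

* For a chain, these lowest parts generate the orthosymplectic algebra of all quadratic polynomials in the $y_j^\pm$ and the $\gamma$'s.
* For a cycle, they generate all $y_j^+y_k^-$ with $j\neq k$. Among these are $y_j^-$ and $p_1y_j^+$ for $j\neq1$, which are local coordinates wherever $p_1\ne0$.

In both cases $F_0$ is constant. This is a contradiction, since its degree is at least two.

### 5.2 The $D(2,1;\alpha)^{(1)}$ model

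Take $\{p,\xi\}=1$ and two odd pairs with $\{\theta^+,\theta^-\}=\{\eta^+,\eta^-\}=1$. This is the field content of a standard model of $N=4$ superconformal mechanics [22]. Put

$$q=\varepsilon_1p+(\varepsilon_2+\varepsilon_3)\theta^+\theta^-+(\varepsilon_2-\varepsilon_3)\eta^+\eta^- .$$

For $\nu=\pm\varepsilon_2\pm\varepsilon_3$, let $\chi_\nu$ be the odd coordinate of weight $\nu$. Define

$$f_{\varepsilon_1+\nu}=e^{\xi}\chi_\nu,\qquad f_{-\varepsilon_1+\nu}=e^{-\xi}\chi_\nu\sinh\big((\nu-\varepsilon_1)\cdot q\big), \tag{5.2}$$

and choose the $f_i^\pm$ as before.

Every $\beta=\varepsilon_1+\nu$ is isotropic, so $\{f_\beta,f_{-\beta}\}=-\sinh(\beta\cdot q)$. For $i\ne j$, the vectors $\beta=\alpha_i$ and $\beta'=-\alpha_j$ differ in exactly one sign. If it is the sign of $\varepsilon_1$, the bracket contains $\chi_\nu^2=0$. If both vectors contain $+\varepsilon_1$, it vanishes trivially. In the remaining case,

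$$\{f_\beta,f_{\beta'}\}=(\beta\cdot\beta')\,e^{-2\xi}\chi_\nu\chi_{\nu'}\sinh\big((\beta'-\beta)\cdot q\big)=0 .$$

This vanishes because the argument is a combination of $\theta^+\theta^-$ and $\eta^+\eta^-$, both of which are annihilated by $\chi_\nu\chi_{\nu'}$. Thus (2.3) holds.

The grading of section 5.1 again excludes constants from $\mathcal F^\pm$. Let $F$ commute with all $f_i^+$. The local functions that commute with $F$ are closed under brackets and analytic operations. They include $e^\xi\theta^\pm$, hence $\xi$ and $\theta^\pm$.

The other two $f_i^+$ and their brackets with $\xi$ then give $e^{s_1p}\eta^\pm$, hence $p$ and $\eta^\pm$. So $F$ is constant. The argument for the $f_i^-$ is the same with $\theta$ and $\eta$ exchanged, and (5.2) is nondegenerate.

For the three twisted $sl$ and $psl$ series we have not found comparable coordinates. Their defects are those of section 3.

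## A Supersymmetry of the defect models

**The Bäcklund transformation.** On functions of $(\Phi_0,Z)$, equation (2.8) reads

$$D_\pm=\{G_\pm,\cdot\}+D_\pm\Phi_0\cdot\mathsf T_\pm,\qquad \mathsf T_\pm=\frac{\partial}{\partial\Phi_0}\pm\tfrac12\{q,\cdot\}.$$

The components of $\mathsf T_\pm$ commute and are derivations of the bracket. By (2.5), $\mathsf T_\mp G_\pm=0$ and $\mathsf T_\pm G_\pm=2G'_\pm$. For a function $F$ on $M$ we therefore obtain

$$\partial_\pm F=\{H_\pm,F\}\pm\tfrac12\partial_\pm\Phi_0\cdot\{q,F\}, \tag{A.1}$$

$$\begin{aligned}(D_+D_-+D_-D_+)F&=\{\{G_+,G_-\},F\}-D_+D_-\Phi_0\cdot\{q,F\}\\&=(V-D_+D_-\Phi_0)\cdot\{q,F\},\end{aligned} \tag{A.2}$$

where $V=\frac12\big(W'(\Phi_1)+W'(\Phi_2)\big)$. From $D_\pm q=\mp2G'_\pm$ and (2.3) we also find

$$D_+D_-q=-D_-D_+q=\sum_im_i\alpha_ie^{\alpha_i\cdot\Phi_0}\sinh(\alpha_i\cdot q)=\tfrac12\Delta W'. \tag{A.3}$$

Given a solution $\Phi_1$ of (2.1), regard (2.8) as a first-order system for $Z$, with $\Phi_0=\Phi_1-q$. By (A.3), $D_+D_-\Phi_0=V$. The system is then compatible by (A.2), and $\Phi_2$ solves (2.1).

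The sum of the two equations (A.1) is the last condition in (2.7). Their difference for $F=q$ is the third condition, since $\{q,H_\pm\}=\pm2H_\pm'$. The first two are the lowest components of $\Delta\Phi=2q$ and $D_\pm q=\mp2G'_\pm$.

**Identities at the defect.** Let $\mathcal R$ be the algebra of polynomials in the symbols $D_\pm^k\Phi_0$, $k\ge1$, whose coefficients are functions of $(\Phi_0,Z)$. Extend $D_\pm$ to $\mathcal R$ by

$$D_-D_+^k\Phi_0=(-1)^kD_+^{k-1}V,\qquad D_+D_-^k\Phi_0=(-1)^{k-1}D_-^{k-1}V.$$

The two derivations anticommute, on the symbols by construction and on the coefficients by (A.2). The local identities derived from (2.1) and (2.8) are identities in $\mathcal R$.

Up to terms containing only lower symbols,

$$\partial_t^kD_\pm\Phi_0=2^{-k}D_\pm^{2k+1}\Phi_0,\qquad \partial_t^k\partial_\pm\Phi_0=2^{-k}D_\pm^{2k+2}\Phi_0 .$$

The left-hand sides are therefore also free generators. Take a solution of the defect problem that is smooth up to $x=0$. Send these generators, and $(\Phi_0,Z)$, to their values at the defect.

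This defines a homomorphism on $\mathcal R$. It commutes with $\partial_t$ by the last condition in (2.7). By the other three conditions, it sends $\Phi_p$, $\partial_x\Phi_p$ and $D_\pm\Phi_p$, for $p=1,2$, to their boundary values. All further derivatives are obtained from these through $\partial_t$ and the field equation. So every identity in $\mathcal R$ holds at the defect.

**Supercharges.** For $j_\pm=D_\pm\Phi\cdot\partial_\pm\Phi$, equation (2.1) gives $D_\mp j_\pm=\mp\partial_\pm W$. Hence

$$\partial_t(j_\pm\pm D_\mp W)=\partial_x(\pm j_\pm-D_\mp W). \tag{A.4}$$

Using $\{\{G_\pm,G_\pm\},G_\pm\}=0$ and (A.1), we find

$$\begin{aligned}\partial_\pm G_\pm&=D_\pm\Phi_0\cdot\{G_\pm,G_\pm\}'+2\partial_\pm\Phi_0\cdot G_\pm'\\&=\mp(D_\pm\Phi_0\cdot\partial_\pm q+D_\pm q\cdot\partial_\pm\Phi_0)=\mp\tfrac12\Delta j_\pm .\end{aligned}$$

By (2.5) we also have $\Delta W=2D_\mp G_\pm$. The jump of the flux in (A.4) is thus $-4\partial_tG_\pm$, and $Q_\pm+4G_\pm$ is conserved.

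Applying $\frac12D_\pm$ to (A.4) gives the conservation law for $E\pm P$. Its defect contribution is $2D_\pm G_\pm$, which completes (2.9).

## B Recursive calculation of the defect matrix

Let a nondegenerate solution of (2.3) be given. We construct $K_+$ by a recursion modelled on that for the quasi-$R$-matrix [23]. The construction of $K_-$ is the same with the two families of generators exchanged.

Put $\epsilon_1=1$ and $\epsilon_2=-1$. For $p=1,2$ define

$$\nabla_i^{+,p}=\{f_i^+,\cdot\}+E_i^+-\epsilon_pf_i^+\alpha_i,\qquad \nabla_i^{-,p}=\{f_i^-,\cdot\}+e^{\epsilon_p\alpha_i\cdot q}E_i^-,$$

and let $\mathsf R_v=\{v\cdot q,\cdot\}+v$. By (3.4) and (3.10), we need a series $K_+$ that commutes with all $\mathsf R_v$ and conjugates $\nabla_i^{\pm,1}$ into $\nabla_i^{\pm,2}$.

In the bracket of $\nabla_i^{+,p}$ with $\nabla_j^{-,p}$, the terms proportional to $E_j^-$ cancel by (2.3). For both values of $p$ the result is

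$$[\nabla_i^{+,p},\nabla_j^{-,p}]=\delta_{ij}m_i\cosh(\alpha_i\cdot q)\,\mathsf R_{\alpha_i}. \tag{B.1}$$

Suppose that $U$ commutes with the $\mathsf R_v$, and that $\log U$ is a series of negative degrees with coefficients in $\mathcal F^+$. Suppose also that the errors

$$X_i^\pm=U\nabla_i^{\pm,1}U^{-1}-\nabla_i^{\pm,2}$$

have degrees at most $1-n$ for the upper sign and at most $-n$ for the lower sign. For $n=1$ this holds with $U=1$.

Let $A_i$ be the component of $X_i^+$ of degree $1-n$, and let $B_j$ be that of $X_j^-$ of degree $-n$. The coefficients of $A_i$ lie in $\mathcal F^+$. Both $U\nabla^{\pm,1}U^{-1}$ and $\nabla^{\pm,2}$ satisfy (B.1). The difference of these two relations in degree $1-n$ is

$$\{f_j^-,A_i\}+[E_i^+,B_j]=0 . \tag{B.2}$$

Consider the map

$$\iota:\hat{\mathfrak g}_{-n}\to\bigoplus_i\hat{\mathfrak g}_{1-n},\qquad k\mapsto([E_i^+,k])_i,$$

which is injective by transitivity. By (B.2), the components of $(A_i)$ in the cokernel of $\iota$ are elements of $\mathcal F^+$ that commute with all $f_j^-$. They vanish by nondegeneracy.

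Hence $A_i=[E_i^+,k]$ for a unique even $k$ of degree $-n$, with coefficients in $\mathcal F^+$. Since $A_i$ has $\mathsf R$-weight $\alpha_i$, the injectivity of $\iota$ shows that $k$ has weight zero.

Replacing $U$ by $e^kU$ removes all the $A_i$ and keeps the bound on the degree of $X_j^-$. For the new $U$, equation (B.2) reads $[E_i^+,B_j]=0$, so $B_j=0$ by transitivity. The hypothesis therefore holds with $n+1$ in place of $n$.

The successive products converge degree by degree to the required $K_+$. The first step gives $k=2\sum_jm_j^{-1}f_j^+E_j^-$, in agreement with (3.9).
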